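\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Layer}{\textsc{Layer}}
\newcommand{\Stage}{\textsc{Stage}}

\title{Envy-Free Scheduling on Unrelated Machines:\\ A Tight Makespan Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scheduling indivisible jobs on $n$ unrelated machines that are paid for their work and must not envy one another.
Cohen, Feldman, Fiat, Kaplan and Olonetsky showed in 2010 that envy-freeness increases the optimal makespan by a factor of at most $O(\log n)$, and sometimes by $\Omega(\log n/\log\log n)$.
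We prove that the correct order is $\Theta(\log n/\log\log n)$ and attain it with a deterministic polynomial-time algorithm.
In particular, the $\Omega(\log n)$ lower bound claimed by Fiat and Levavi does not hold.
We also obtain the tight ratio $\Theta(p/\log p)$ for the $\ell_p$-norm of the loads, for $2\le p\le\log_2 n$.
Finally, we show that the improvement depends on additivity: for submodular and for subadditive costs, the makespan ratio is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}
Scheduling on unrelated machines is a basic model for dividing work.
Each job takes a machine-dependent amount of time, and the goal is to minimize the \emph{makespan}, the largest load of any machine~\cite{LST90}.
When the machines belong to self-interested agents, the schedule comes with payments, and the agents must find the resulting outcome acceptable.

Two requirements on the outcome have received most of the attention.
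The first is \emph{truthfulness}, studied since the work of Nisan and Ronen~\cite{NR01}.
It is expensive: the best approximation ratio of a deterministic truthful mechanism for $n$ machines is $n$~\cite{CKK23}.

The second is \emph{envy-freeness}, which asks that no machine prefer the jobs and payment of another machine to its own.
It was brought to makespan minimization by Hartline et al.~\cite{HIMSZ08} and Mu'alem~\cite{Mualem14}.
Even unlimited payments may fail to make an optimal schedule envy-free.
Suppose that jobs $a$ and $b$ cost $1$ and $1.5$ on the first machine, and $0.1$ and $1$ on the second.
The only optimal schedule gives $a$ to the first machine and $b$ to the second.
Adding its two no-envy conditions cancels the payments and leaves the false inequality $1+1\le 1.5+0.1$.

How much makespan must be given up in the worst case?
Cohen et al.~\cite{CFFKO12} placed the ratio between $\Omega(\log n/\log\log n)$ and $O(\log n)$.
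Their algorithm stacks $O(\log n)$ envy-free partial schedules.
Each has makespan within a constant factor of the optimum and disposes of half of the remaining bundles.
One could use fewer layers by allowing each layer a larger makespan.
However, if the makespans of the layers are simply added, this gains nothing.
A better bound needs a reason why no machine can be heavily loaded in all the layers at once.

\subsection{Our Results}
We close the gap left by Cohen et al.

In Section~\ref{sec:upper}, we give a polynomial-time algorithm that turns any schedule into an envy-free outcome and multiplies the makespan by at most
\[
\Big(\frac{3}{\ln 3}+o(1)\Big)\frac{\ln n}{\ln\ln n}.
\]
In Section~\ref{sec:lower}, we retune the lower-bound instance of~\cite{CFFKO12} to obtain $(1-o(1))\ln n/\ln\ln n$.
The two bounds are asymptotically within a factor of $3/\ln 3<2.74$.

Our algorithm resembles the approach of Bei et al.~\cite{BLLLL21} to mixed divisible and indivisible goods.
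They enlarge a fair partial allocation by increments that preserve fairness.
The divisible resource goes to an \emph{addable set} of a graph that records indifferences, until a new indifference appears; when this is impossible, bundles move along edges of the graph.
We use a similar scheme, with money as the divisible resource, to build layers in which a machine takes at most three packages of jobs and the wage of a package is capped.

The improvement comes from two properties of these layers and from the choice of the caps.
Scale the given makespan to $1$.
First, a layer with cap $x$ leaves only a $3^{1-x}$ fraction of the packages unassigned.
Second, every machine receives its packages in nondecreasing order of cost from one layer to the next.
With caps $T,T/2,T/3,\dots,1$, a machine that is last used in layer $r$ therefore has load at most $3r\cdot T/r=3T$.
Progress, on the other hand, is governed by the sum of the caps, which is about $T\ln T$.

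In Section~\ref{sec:norms}, we extend the result to other objectives.
A single envy-free outcome is within a factor $O(\log n/\log\log n)$ of the given schedule in every monotone symmetric norm, and within $O(p/\log p)$ in every $\ell_p$-norm with $p\ge2$.
For each $\ell_p$-norm, the smaller of these two bounds is tight.

In Section~\ref{sec:subadditive}, we drop additivity and prove that the makespan ratio is $\Theta(\log n)$ for subadditive costs.
The lower bound needs only one non-additive machine, whose cost is submodular.

\subsection{Related Work}
The first bounds for envy-free makespan minimization were $(n+1)/2$ from above and $2-1/n$ from below~\cite{HIMSZ08,Mualem14}.
The closest work to ours is that of Cohen et al.~\cite{CFFKO12}, whose $O(\log n)$ upper bound is, to our knowledge, the best previous one.
From them we take the ideas of treating the bundles of a good schedule as indivisible packages and of stacking envy-free layers.
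The construction in Section~\ref{sec:lower} is also theirs, apart from its parameters.

Fiat and Levavi~\cite{FL12} claimed a lower bound of $\Omega(\log n)$ for the same problem.
Theorem~\ref{thm:main} contradicts that claim.
We do not examine their argument here; both of our bounds are proved in full and do not depend on it.
The more recent paper of Feldman et al.~\cite{FGNP25} quotes $\Omega(\log n/\log\log n)$ as the barrier for envy-freeness, and shows that the weaker requirement of proportionality permits a ratio of $3/2$.

Another line of work asks how much money is needed to remove envy.
An allocation admits envy-free payments exactly when no permutation of its bundles is more efficient~\cite{Aragones95,HIMSZ08,HS19}.
Small payments suffice for additive goods~\cite{BDNSV20} and for mixtures of goods and chores~\cite{LMS26}; see~\cite{DS26} for non-additive valuations.
These results bound the payments and not the makespan.
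The observation that repeated matchings give an agent successively worse items is used by Brustle et al.~\cite{BDNSV20}.

Graphs with equality edges were used for envy-free payments by Klijn~\cite{Klijn00}.
Viewed as an assignment algorithm, our procedure for a single layer is a capped version of the Hungarian method~\cite{Kuhn55} and of the auction of Demange et al.~\cite{DGS86}.
The level-by-level counting in Lemma~\ref{lem:decay} is of a kind familiar from selfish load balancing~\cite{CV07}.

\section{Preliminaries}
Let $N=\{1,\dots,n\}$ be the set of machines and $M$ a set of $m$ indivisible jobs.
Machine $i$ has a cost function $c_i\colon 2^M\to\mathbb{R}_{\ge0}$.
Except in Section~\ref{sec:subadditive}, costs are additive, so that $c_i(X)=\sum_{g\in X}c_i(g)$.

An \emph{allocation} $\mathcal{A}=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles.
The \emph{load} of machine $i$ is $c_i(A_i)$, and the \emph{makespan} is the largest load.
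The smallest makespan of any allocation is denoted by $\OPT$.
An \emph{outcome} is an allocation together with payments $\pi=(\pi_1,\dots,\pi_n)$.
A \emph{partial outcome} may leave some jobs unallocated.
We write $H_k=\sum_{r=1}^k 1/r$, with $H_0=0$.

\begin{definition}[EF and IR]
A possibly partial outcome $(\mathcal{A},\pi)$ is \emph{envy-free (EF)} if
\[
\pi_i-c_i(A_i)\ \ge\ \pi_j-c_i(A_j)\qquad\text{for all } i,j\in N.
\]
It is \emph{individually rational (IR)} if $\pi_i\ge c_i(A_i)$ for all $i\in N$.
\end{definition}

Partial outcomes on disjoint sets of jobs can be \emph{added}: each machine receives the union of its bundles and the sum of its payments.

\begin{lemma}\label{lem:sum}
With additive costs, a sum of EF and IR partial outcomes on disjoint sets of jobs is EF and IR.
\end{lemma}
\begin{proof}
Each required inequality is the sum of the corresponding inequalities for the summands.
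\end{proof}

Our algorithms start from an arbitrary \emph{reference allocation} $\mathcal{O}=(O_1,\dots,O_n)$ and never split its bundles.
We call $O_j$ \emph{package $j$}, even if it is empty, and write $c_{ij}=c_i(O_j)$.
Thus packages, like machines, are indexed by $N$, and $c_{jj}$ is the load of machine $j$ in $\mathcal{O}$.
If $\mathcal{O}$ has makespan $0$, it is EF and IR with zero payments, so we assume that its makespan is positive.

\section{Envy-Free Makespan: Upper Bound}\label{sec:upper}
In this section, we construct an envy-free outcome as a sum of layers.
We begin with the notions needed to build one layer.

\paragraph{Wages and Layers}
Fix a set $J$ of packages and a \emph{cap} $x>0$.
Give every machine three \emph{slots}, and let $i(s)$ be the machine that owns slot $s$.
A \emph{state} consists of a wage $w_j\in[0,x]$ for each $j\in J$ and an assignment of some packages of $J$ to distinct slots.
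The \emph{surplus} of slot $s$ is $u_s=w_j-c_{i(s)j}$ if $s$ holds package $j$, and $u_s=0$ if $s$ is empty.

\begin{definition}[Layer]
A state is \emph{stable} if
\[
u_s\ge 0\quad\text{and}\quad u_s\ge w_j-c_{i(s)j}\qquad\text{for every slot $s$ and every } j\in J.
\]
A package is \emph{pending} if it is unassigned and its wage is less than $x$.
A \emph{layer} is a stable state with no pending package.
Its unassigned packages, all of which have wage $x$, are called \emph{deferred}.
\end{definition}

A layer defines a partial outcome, in which each machine receives the packages in its slots and is paid the sum of their wages.

\paragraph{Equality Graph and Addable Set}
In a stable state, slot $s$ is \emph{tight} for package $j$ if $u_s=w_j-c_{i(s)j}$.
The following definition takes its name from the analogous addable sets of~\cite{BLLLL21}.

\begin{definition}[Addable set]
The \emph{equality graph} has vertex set $J$, with an edge $j\to j'$ whenever $j'\ne j$ is held by a slot that is tight for $j$.
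A package $j$ is an \emph{exit} if $w_j=x$ or some empty slot is tight for $j$.
A nonempty set $S\subseteq J$ is \emph{addable} if it contains no exit and no edge leaves it.
\end{definition}

The wages in an addable set can be raised together by a small amount without attracting any further slot.

\begin{lemma}\label{lem:dichotomy}
Let $S$ be the set of packages reachable from a package $j_0$, including $j_0$ itself.
Either $S$ is addable, or there is a simple path, possibly of length zero, from $j_0$ to an exit.
\end{lemma}
\begin{proof}
No edge leaves $S$.
So if $S$ is not addable, it contains an exit, and we take a shortest path to that exit.
\end{proof}

\subsection{The Algorithm}
Algorithm~\ref{alg:layer} builds one layer.
It starts with zero wages and deals with the pending packages one at a time.
In a \emph{wage-raising phase}, it adds money to an addable set until a new slot becomes tight or a wage reaches the cap.
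In a \emph{shifting phase}, it moves packages along equality edges to make room for the pending package.

\begin{algorithm}[ht]
\caption{$\Layer(J,x)$}\label{alg:layer}
\begin{algorithmic}[1]
\STATE Leave all slots empty and set $w_j\leftarrow0$ for all $j\in J$.
\WHILE{some package is pending}
  \STATE Let $j_0$ be the pending package of smallest index, and $S$ the set reachable from $j_0$.
  \IF{$S$ is addable}
    \STATE // wage-raising phase
    \STATE Let $\delta$ be the minimum of the numbers $x-w_j$ and $u_s-w_j+c_{i(s)j}$, over all $j\in S$ and all slots $s$ that hold no package of $S$.\label{step:delta}
    \STATE Increase $w_j$ by $\delta$ for every $j\in S$.
  \ELSE
    \STATE // shifting phase
    \STATE Take a simple path $j_0\to j_1\to\dots\to j_t$ to an exit.
    \STATE For $h=1,\dots,t$, let the slot that held $j_h$ hold $j_{h-1}$ instead.
    \STATE If an empty slot is tight for $j_t$, put $j_t$ there; otherwise leave $j_t$ unassigned.
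  \ENDIF
\ENDWHILE
\RETURN the current state.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:stage} stacks $T$ layers with harmonically decreasing caps.
Each layer is built from the packages deferred by the previous one.

\begin{algorithm}[ht]
\caption{$\Stage(J,\mu,T)$}\label{alg:stage}
\begin{algorithmic}[1]
\REQUIRE A set $J$ of packages, a number $\mu>0$ with $c_{jj}\le\mu$ for all $j\in J$, and an integer $T\ge1$.
\STATE $J_1\leftarrow J$
\FOR{$r=1,\dots,T$}
  \STATE Run $\Layer(J_r,x_r)$ with $x_r=T\mu/r$.
  \STATE Let $J_{r+1}$ be the set of deferred packages.
\ENDFOR
\RETURN the sum of the $T$ partial outcomes, and the set $J_{T+1}$ of remaining packages.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
Let $T(n)$ be the least positive integer $T$ with $T(H_T-1)>\log_3 n$.
Since $H_T=\ln T+O(1)$, we have $T(n)=(1+o(1))\log_3 n/\ln\ln n$.

\begin{theorem}\label{thm:main}
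Suppose that costs are additive and the reference allocation has makespan $\mu$.
Then Algorithm~\ref{alg:stage}, with $J=N$ and $T=T(n)$, runs in polynomial time and allocates all jobs.
Its outcome is EF and IR, and has makespan at most
\[
3T(n)\,\mu=\Big(\frac{3}{\ln 3}+o(1)\Big)\frac{\ln n}{\ln\ln n}\,\mu .
\]
Every payment is $O(\mu\log n)$.
\end{theorem}

The proof starts from two invariants of Algorithm~\ref{alg:layer}.

\paragraph{Invariants}
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item All wages lie in $[0,x]$ and the state is stable.\label{inv:stable}
\item A package that is not pending never becomes pending.\label{inv:pending}
\end{enumerate}

\begin{lemma}\label{lem:invariants}
Algorithm~\ref{alg:layer} maintains Invariants~\ref{inv:stable} and~\ref{inv:pending}.
\end{lemma}
\begin{proof}
The initial state is stable because costs are nonnegative.

Consider a wage-raising phase.
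Since $S$ is addable, all the numbers in Step~\ref{step:delta} are positive, so $\delta>0$.
No wage exceeds $x$ afterwards.
A slot holding a package of $S$ gains $\delta$, while each of its alternatives gains at most $\delta$.
Any other slot keeps its surplus, and the choice of $\delta$ preserves its inequalities.
The assignment is unchanged and no wage falls, so no package becomes pending.

Now consider a shifting phase, for which Lemma~\ref{lem:dichotomy} supplies the path.
Every slot whose content changes receives a package for which it was tight.
Thus all wages and surpluses stay the same, and the state remains stable.
The only package that can lose its place is $j_t$.
This happens only if no empty slot is tight for it.
As $j_t$ is an exit, its wage is then $x$, and it is not pending.
\end{proof}

\paragraph{Correctness}
By Invariant~\ref{inv:stable}, Algorithm~\ref{alg:layer} returns a layer when it stops.
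The next three lemmas hold for every layer on a set $J$ with cap $x$.

\begin{lemma}\label{lem:layerEF}
The partial outcome of a layer is EF and IR, and every payment is at most $3x$.
\end{lemma}
\begin{proof}
By stability, each slot of machine $i$ has the same surplus
\[
v_i=\max\big(\{0\}\cup\{w_j-c_{ij}: j\in J\}\big).
\]
The payment of machine $i$ minus its load is therefore $3v_i\ge0$.
Any other machine holds at most three packages, and each such package $j$ satisfies $w_j-c_{ij}\le v_i$.
Hence that machine's bundle and payment are worth at most $3v_i$ to $i$.
Finally, a payment is a sum of at most three wages.
\end{proof}

\begin{lemma}\label{lem:order}
If machine $i$ holds package $j$, then $c_{ij}\le x$, and $c_{ij}\le c_{ij'}$ for every deferred package $j'$.
\end{lemma}
\begin{proof}
Stability gives $w_j-c_{ij}\ge0$ and $w_j-c_{ij}\ge w_{j'}-c_{ij'}=x-c_{ij'}$.
Both claims follow from $w_j\le x$.
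\end{proof}

\begin{lemma}\label{lem:decay}
If $c_{jj}\le\mu$ for all $j\in J$, then at most $3^{1-x/\mu}|J|$ packages are deferred.
\end{lemma}
\begin{proof}
Let $\nu(y)$ be the number of packages of $J$ with wage at least $y$.
We claim that
\begin{equation}\label{eq:growth}
\nu(y-\mu)\ge 3\nu(y)\qquad\text{for every } y>\mu .
\end{equation}
Take a package $j$ with $w_j\ge y$.
By stability, each slot of machine $j$ has surplus at least $w_j-c_{jj}\ge y-\mu>0$.
All three slots of this machine are therefore occupied.
Since costs are nonnegative, the packages in them have wages at least $y-\mu$.
Different packages $j$ give different machines, and hence disjoint triples.
This proves~\eqref{eq:growth}.

Let $d=\lceil x/\mu\rceil-1$, so that $x>d\mu$ and $d\ge x/\mu-1$.
Applying~\eqref{eq:growth} with $y=x-h\mu$ for $h=0,\dots,d-1$ gives $3^d\nu(x)\le|J|$.
Every deferred package is counted by $\nu(x)$, and the lemma follows.
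\end{proof}

We now combine the layers.

\begin{lemma}\label{lem:stage}
Algorithm~\ref{alg:stage} returns an EF and IR partial outcome in which
\begin{enumerate}[label=(\roman*)]
\item every load is at most $3T\mu$;
\item at most $3^{-T(H_T-1)}|J|$ packages of $J$ remain unassigned;
\item every payment is at most $3TH_T\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The caps sum to $TH_T\mu$.
Envy-freeness, individual rationality and~(iii) follow from Lemmas~\ref{lem:sum} and~\ref{lem:layerEF}.

For~(i), consider a machine $i$ that receives a package.
Let $r$ be the last layer in which it does so, and let $j'$ be one of its packages in that layer.
By Lemma~\ref{lem:order}, all its packages from layer $r$ cost it at most $x_r$.
Suppose that it receives package $j$ in an earlier layer.
That layer deferred $j'$, so Lemma~\ref{lem:order} gives $c_{ij}\le c_{ij'}\le x_r$.
Thus machine $i$ has at most $3r$ packages, each of cost at most $x_r=T\mu/r$.

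For~(ii), Lemma~\ref{lem:decay} gives $|J_{r+1}|\le 3^{1-T/r}|J_r|$.
Multiplying over $r=1,\dots,T$ yields $|J_{T+1}|\le 3^{T-TH_T}|J|$.
\end{proof}

\paragraph{Termination and Time Complexity}
\begin{lemma}\label{lem:time}
Given the numbers $c_{ij}$, Algorithm~\ref{alg:layer} stops after $O(n^4)$ arithmetic operations and comparisons.
\end{lemma}
\begin{proof}
By Invariant~\ref{inv:pending}, the algorithm keeps the same package $j_0$ until it ceases to be pending, and never returns to it.
After a shifting phase, $j_0$ is assigned.
This includes the case $t=0$, since a pending package can be an exit only through a tight empty slot.

A wage-raising phase preserves all edges inside $S$, so all of $S$ remains reachable from $j_0$.
By the choice of $\delta$, either a package of $S$ becomes an exit or an edge leaving $S$ appears.
In the first case, $j_0$ is no longer pending or the next phase is a shifting phase.
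In the second case, the reachable set grows.
Hence at most $n+1$ phases are spent on each package.
There are $3n$ slots and at most $n$ packages, so each phase takes $O(n^2)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:stage}(ii) and the definition of $T(n)$, fewer than one package remains, so all jobs are allocated.
The other guarantees follow from the same lemma and from $T(n)H_{T(n)}=O(\log n)$.
By Lemma~\ref{lem:time}, the algorithm uses $O(nm+n^4\log n)$ operations, including the computation of the $c_{ij}$.
Within a layer, every wage lies in $[0,x]$ and is an integer combination of $x$ and the $c_{ij}$.
For rational inputs, all numbers therefore have polynomial bit length.
\end{proof}

Taking an optimal reference allocation shows that an EF outcome of makespan at most $3T(n)\OPT$ always exists.
Lenstra et al.~\cite{LST90} compute an allocation of makespan at most $2\OPT$ in polynomial time, which gives the following.

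\begin{corollary}
For additive costs, an EF and IR outcome of makespan $O(\log n/\log\log n)\cdot\OPT$ can be computed in deterministic polynomial time.
\end{corollary}

\section{Envy-Free Makespan: Lower Bound}\label{sec:lower}
The lower bound of Cohen et al.~\cite{CFFKO12} already shows that Theorem~\ref{thm:main} has the optimal order.
We give a version of their construction with leading constant $1$, which we reuse in the next two sections.
It rests on a standard consequence of envy-freeness.

\begin{lemma}\label{lem:cycle}
For arbitrary cost functions, let $(\mathcal{A},\pi)$ be EF, and let $i_1,\dots,i_k,i_{k+1}=i_1$ be a cycle of machines.
Then
\[
\sum_{h=1}^k\big(c_{i_{h+1}}(A_{i_h})-c_{i_h}(A_{i_h})\big)\ge0 .
\]
\end{lemma}
\begin{proof}
Add the inequalities stating that $i_{h+1}$ does not envy $i_h$.
The payments cancel.
\end{proof}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an additive instance with $n$ machines and $\OPT\le1$ in which every EF outcome has makespan at least $(1-o(1))\ln n/\ln\ln n$.
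\end{theorem}
\begin{proof}
Let $K=\lceil\ln n\rceil$, $\epsilon=(\ln\ln n)^{-1/2}$ and $q=n-K$.
The jobs are $1,\dots,q$.
There are $q$ \emph{fast} machines $f_1,\dots,f_q$, with
\begin{equation}\label{eq:fast}
c_{f_i}(g)=\begin{cases}\epsilon+(1-\epsilon)\,i/g&\text{if } i\le g,\\ K&\text{if } i>g.\end{cases}
\end{equation}
There are also $K$ \emph{slow} machines $s_1,\dots,s_K$, where every job costs $t$ on $s_t$.
Giving job $g$ to $f_g$ shows that $\OPT\le1$.

Take an EF outcome with makespan $L$.
We may assume that $L<K$.
Then $s_K$ has no job, and $f_i$ has only jobs $g\ge i$.
Let $z$ be the total number of jobs on $f_1$ and the slow machines.
Machine $f_1$ has at most $L/\epsilon$ jobs and $s_t$ has at most $L/t$, so
\begin{equation}\label{eq:z}
z\le L\,(1/\epsilon+H_K)=(1+o(1))\,L\ln\ln n .
\end{equation}

Apply Lemma~\ref{lem:cycle} to the cycle $f_q,f_{q-1},\dots,f_1,s_1,\dots,s_K,f_q$.
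Each of these $z$ jobs contributes at most $1$ to the sum.
Every other job $g$ lies on some $f_i$ with $2\le i\le g$ and contributes $-(1-\epsilon)/g$.
The reciprocals of any $q-z$ distinct job indices sum to at least $H_q-H_z$.
Hence
\[
z\ge(1-\epsilon)(H_q-H_z).
\]
By~\eqref{eq:z} and $L<K$, we have $H_z=O(\ln\ln n)$.
Also $H_q=(1+o(1))\ln n$.
Thus $z\ge(1-o(1))\ln n$, and~\eqref{eq:z} gives the bound on $L$.
\end{proof}

\section{Envy-Freeness and Other Norms}\label{sec:norms}
The makespan is the $\ell_\infty$-norm of the load vector.
For other norms, a bound on the largest load is not enough: we must also limit the number of heavily loaded machines, and respect the different sizes of the packages.
We do so by running Algorithm~\ref{alg:stage} with doubling values of $T$, separately for each size.

A norm is \emph{monotone symmetric} if it is invariant under permutations of the coordinates and nondecreasing in each coordinate on nonnegative vectors.
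Let $o=(c_{11},\dots,c_{nn})$ be the load vector of the reference allocation.

\begin{theorem}\label{thm:norms}
For additive costs and any reference allocation, one can compute in polynomial time an EF and IR outcome whose load vector $a$ satisfies both of the following:
\begin{enumerate}[label=(\roman*)]
\item $\|a\|\le O(\log n/\log\log n)\,\|o\|$ for every monotone symmetric norm;
\item $\|a\|_p\le O(p/\log p)\,\|o\|_p$ for every real $p\ge2$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}
\begin{proof}
\textbf{Construction.}
Give each package $j$ with $o_j=0$ to machine $j$, without payment.
This partial outcome is EF and IR.
Divide the other packages into classes indexed by the integer powers $\mu$ of two, where class $\mu$ consists of the $n_\mu$ packages with $\mu/2<o_j\le\mu$.

Let $T^*$ be the least power of two that is at least $\max\{4,T(n)\}$.
For each nonempty class $\mu$ and for $T=4,8,\dots,T^*$ in turn, run $\Stage(J,\mu,T)$, where $J$ is the set of packages of the class that are still unassigned.
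Return the sum of all the partial outcomes.
By Lemma~\ref{lem:stage}(ii), no package survives the run with $T=T^*$.
The sum is EF and IR by Lemma~\ref{lem:sum}.
There are at most $n$ nonempty classes, so the running time is polynomial.

Let $a^T$ be the load vector contributed by the runs with parameter $T$, so that $a=\sum_T a^T$.
If machine $i$ receives a package in these runs, let $j(i)$ be such a package from the largest class, and let $\mu(i)$ be that class.
The classes are distinct powers of two, so Lemma~\ref{lem:stage}(i) gives
\begin{equation}\label{eq:stageLoad}
a^T_i\le 6T\mu(i)\le 12T\,o_{j(i)} .
\end{equation}
For any other machine, $a^T_i=0$.
The packages $j(i)$ are distinct for distinct machines.

\medskip\noindent\textbf{Monotone symmetric norms.}
By~\eqref{eq:stageLoad}, the vector $a^T$ is coordinatewise at most $12T$ times a permutation of $o$.
Hence $\|a\|\le\sum_T12T\|o\|\le24T^*\|o\|$, which proves~(i).

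\medskip\noindent\textbf{The $\ell_p$-norms.}
Put $\rho_4=1$, and $\rho_{2T}=(e/T)^T$ for $T\ge4$.
Since $3^{-T(H_T-1)}\le(e/T)^T$, at most $\rho_Tn_\mu$ packages of class $\mu$ enter the run with parameter $T$.
In particular, at most that many machines have $\mu(i)=\mu$ in~\eqref{eq:stageLoad}.
It follows that
\[
\|a^T\|_p^p\le(6T)^p\rho_T\sum_\mu n_\mu\mu^p\le(12T)^p\rho_T\|o\|_p^p .
\]
By the triangle inequality,
\[
\|a\|_p\le12\Big(4+\sum_{T=4,8,\dots}2T\,(e/T)^{T/p}\Big)\|o\|_p .
\]
Let $\tau>e$ solve $\tau\ln(\tau/e)=p$, so that $\tau=O(p/\log p)$.
The terms with $T\le\tau$ sum to at most $4\tau$.
For $T>\tau$ we have $(e/T)^{T/p}\le e^{-T/\tau}\le2\tau^2/T^2$, so these terms sum to at most $8\tau$.
This proves~(ii).
\end{proof}

\begin{corollary}
Let $n\ge4$ and $2\le p\le\infty$, and put $t=\min\{p,\log_2n\}$.
Over additive instances with $n$ machines, the worst-case ratio between the smallest $\ell_p$-norm of the loads in an EF outcome and the smallest such norm in any allocation is $\Theta(t/\log t)$.
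\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:norms} to an allocation that minimizes the $\ell_p$-norm.
For the lower bound we may assume that $t$ is large, since the ratio is at least $1$.
Take the instance of Theorem~\ref{thm:lower} with $n'=\lfloor2^t\rfloor$ machines, and add $n-n'$ machines on which every job costs $K=\lceil\ln n'\rceil$.
They are unused whenever the makespan is below $K$, so the proof of that theorem is unaffected.
Every EF outcome thus has makespan, and hence $\ell_p$-norm, $\Omega(t/\log t)$.
Giving each job $g$ to $f_g$ yields $\ell_p$-norm at most $(n')^{1/p}\le2$.
\end{proof}

\section{Envy-Freeness and Subadditive Costs}\label{sec:subadditive}
In this section, each $c_i$ is monotone and satisfies $c_i(\emptyset)=0$.
It is \emph{subadditive} if $c_i(X\cup Y)\le c_i(X)+c_i(Y)$ for all $X,Y$.
It is \emph{submodular} if the stronger inequality $c_i(X\cup Y)+c_i(X\cap Y)\le c_i(X)+c_i(Y)$ always holds.
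Lemma~\ref{lem:sum} is no longer available, and we first show that the conclusion of Theorem~\ref{thm:main} fails as well.

\begin{theorem}\label{thm:subLower}
For every sufficiently large $n$, there is an instance with $n-1$ additive machines, one submodular machine and $\OPT\le1$ in which every EF outcome has makespan at least $(1-o(1))\ln n$.
\end{theorem}
\begin{proof}
Take $K$ and $\epsilon$ as in Theorem~\ref{thm:lower}, and let $q=n-1$.
Use $q$ jobs and the $q$ fast machines of~\eqref{eq:fast}, so that $\OPT\le1$.
The last machine $s$ has cost
\[
\Lambda=(1-\epsilon)\big(H_q-H_{\lfloor K/\epsilon\rfloor}\big)-1=(1-o(1))\ln n
\]
for every nonempty bundle.
This cost function is submodular, and $\Lambda\le K$.

Suppose that an EF outcome has makespan less than $\Lambda$.
Then $s$ has no job, $f_i$ has only jobs $g\ge i$, and $f_1$ has at most $\lfloor K/\epsilon\rfloor$ jobs.
Apply Lemma~\ref{lem:cycle} to the cycle $f_q,\dots,f_1,s,f_q$.
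The bundle of $f_1$ contributes at most $\Lambda$, and every other job $g$ contributes $-(1-\epsilon)/g$.
The sum is at most $\Lambda-(1-\epsilon)(H_q-H_{\lfloor K/\epsilon\rfloor})=-1$, a contradiction.
\end{proof}

For a matching upper bound, we use a single assignment with at most three packages per machine.
We call such an assignment, complete or not, \emph{admissible}.
Its \emph{total cost} is the sum of the loads.
Let $\mu$ be the makespan of the reference allocation and let $D=\lfloor\log_3n\rfloor+1$.
The next lemma takes the place of Lemma~\ref{lem:decay}.

\begin{lemma}\label{lem:insert}
Suppose that costs are subadditive and an admissible assignment leaves package $j_0$ unassigned.
By moving some assigned packages, one can also assign $j_0$, so that the assignment stays admissible and its total cost increases by at most $D\mu$.
\end{lemma}
\begin{proof}
Call the packages currently on machine $j$ the \emph{children} of package $j$.
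Every package has at most one parent and $j_0$ has none, so the descendants of $j_0$ form a tree.
Since $3^D>n$, some vertex of depth $t<D$ has fewer than three children.
Let $j_0,j_1,\dots,j_t$ be the path to it, and move each package $j_h$ to machine $j_h$.

For $h<t$, machine $j_h$ loses package $j_{h+1}$ and gains package $j_h$.
Machine $j_t$ gains one package and had fewer than three.
The new assignment is therefore admissible.
By monotonicity and subadditivity, each of these $t+1\le D$ loads increases by at most $\mu$, and no other load changes.
\end{proof}

\begin{theorem}\label{thm:subUpper}
For subadditive costs, an allocation of makespan $\mu$ can be converted into an EF and IR outcome of makespan at most $(3\log_3n+4)\mu$.
The conversion takes polynomial time, given oracles for the cost functions.
\end{theorem}
\begin{proof}
Start with the reference allocation and repeat the following two steps.
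\begin{enumerate}
\item Permute the bundles among the machines so as to minimize the total cost. This is a minimum-cost perfect matching problem.
\item If every load is at most $(3D+1)\mu$, stop. Otherwise, empty a machine of larger load and reinsert its at most three packages, one at a time, using Lemma~\ref{lem:insert}.
\end{enumerate}
Both steps preserve admissibility.
The first never increases the total cost.
The second, unless it stops, decreases the total cost by more than $(3D+1)\mu-3D\mu=\mu$.
The initial total cost is at most $n\mu$, so the procedure stops within $n+1$ repetitions.
Its final allocation $\mathcal{A}$ has makespan at most $(3D+1)\mu\le(3\log_3n+4)\mu$.

Payments are obtained in the usual way~\cite{Aragones95,HS19}.
Give the arc $i\to j$ the weight $c_i(A_i)-c_i(A_j)$.
No permutation of the bundles lowers the total cost, so there is no cycle of positive weight.
Let $\pi_i$ be the largest weight of a walk starting at $i$, which can be found by a shortest-path computation.
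Then $\pi_i\ge c_i(A_i)-c_i(A_j)+\pi_j$ for all $i,j$, which is envy-freeness.
Adding a large enough common amount to all payments makes the outcome IR.
\end{proof}

Theorems~\ref{thm:subLower} and~\ref{thm:subUpper} show that the worst-case makespan ratio is $\Theta(\log n)$ for both submodular and subadditive costs.

\section{Conclusion and Future Work}
We have shown that envy-freeness costs a factor of $\Theta(\log n/\log\log n)$ in the makespan on unrelated machines, and that this guarantee can be attained in polynomial time.
We have also determined the order of the loss for every $\ell_p$-norm with $p\ge2$, and for the makespan under subadditive costs.

The leading constants remain open.
For both additive and subadditive costs, our bounds leave the range from $1$ to $3/\ln3$.
Another question concerns individual instances.
Our algorithm is compared with the unconstrained optimum, and it would be interesting to know whether the smallest makespan of an envy-free outcome can itself be approximated within a constant factor in polynomial time.

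\end{document}
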